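\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sym}[1]{\langle #1\rangle}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bO}{\mathbf{O}}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\large\bf Branch vertices and log-concavity of independence polynomials}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract.}
Li, Li, Yang and Zhang used symmetric functions to prove that spiders have log-concave independence polynomials. We show that the same holds for every graph with at most two vertices of degree at least three. For trees of this kind we prove the stronger inequality $k\,i_k(i_k-1)\ge (k+1)\,i_{k-1}i_{k+1}$, where $i_k$ counts the independent sets of size $k$. It is new even for spiders, and stars attain equality at $k=2$. Conversely, every tree with three or more vertices of degree at least three has a subdivision whose independence polynomial is not log-concave. This determines all trees whose subdivisions are all log-concave.

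\section{Introduction}

All graphs in this paper are finite and simple. Let $i_k=i_k(G)$ be the number of independent sets of size $k$ in a graph $G$. The \emph{independence polynomial} of $G$, which goes back to Gutman and Harary \cite{GH}, is
\[
I_G(t)=\sum_{k\ge0}i_kt^k .
\]
It is \emph{log-concave} if $i_k^2\ge i_{k-1}i_{k+1}$ for all $k\ge1$. It is \emph{ordered log-concave} (or ultra log-concave of order $\infty$) if $k\,i_k^2\ge(k+1)\,i_{k-1}i_{k+1}$ for all $k\ge1$. The second property implies the first, and the first implies unimodality.

Alavi, Malde, Schwenk and Erd\H{o}s \cite{AMSE} asked whether $I_T(t)$ is unimodal for every tree $T$. Fang, Lu, Nevo, Yao and Zheng \cite{FLNYZ} proved this for all large forests, and computer-assisted proofs for all forests have since been announced; see \cite{LVZ}. Basit and Galvin \cite{BG} asked whether ordered log-concavity holds for all trees. However, even log-concavity can fail. Kadrawi, Levit, Yosef and Mizrachi \cite{KL,KLYM} found counterexamples on 26 vertices, and further families appear in \cite{BGG,Gal}.

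It is therefore natural to ask which structural conditions force log-concavity. It holds for claw-free graphs \cite{Ham,CS}, for certain graphs built by replacing edges with fixed gadgets \cite{BH,LT}, and for well-covered forests \cite{Lev}. Call a vertex of degree at least $3$ a \emph{branch vertex}. The result closest to ours concerns \emph{spiders}, the trees with one branch vertex, and \emph{pineapple graphs}, which arise by gluing a complete graph to the branch vertex of a spider.

\begin{thm}[Li, Li, Yang and Zhang \cite{LLYZ}]\label{thm-old}
Spiders and pineapple graphs have log-concave independence polynomials.
\end{thm}

We extend this theorem in two directions. First, we allow a second branch vertex and arbitrary cycles.

\begin{thm}\label{thm-graph}
If a graph $G$ has at most two branch vertices, then $I_G(t)$ is log-concave.
\end{thm}

Secondly, for trees we strengthen the conclusion.

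\begin{thm}\label{thm-tree}
Let $G$ be a tree with at most two branch vertices, or a pineapple graph. Then
\begin{equation}\label{eq-main}
k\,i_k(i_k-1)\ge(k+1)\,i_{k-1}i_{k+1}\qquad\text{for all }k\ge1 .
\end{equation}
In particular, $I_G(t)$ is ordered log-concave.
\end{thm}

Inequality \eqref{eq-main} is sharp. For the star $K_{1,n}$ and $k=2$, both sides equal $\binom n2(n+1)(n-2)$. For every fixed $k$, long paths show that the factor $(k+1)/k$ cannot be increased. Moreover, Theorem~\ref{thm-graph} cannot be strengthened in the same way: $K_{2,9}$ has $(i_1,i_2,i_3)=(11,37,84)$, and $2\cdot37^2<3\cdot11\cdot84$.

The bound of two branch vertices is also best possible. Join a new vertex to an end of an 11-vertex path and to the branch vertices of two spiders, each having five legs of two vertices. The resulting tree has 34 vertices and three branch vertices. Writing $P_n$ for the independence polynomial of the $n$-vertex path, its independence polynomial is
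\[
P_{11}\cdot\bigl((1+2t)^5+t(1+t)^5\bigr)^2+tP_{10}\cdot(1+2t)^{10}=t^{18}+95t^{17}+9317t^{16}+\cdots,
\]
and $95^2<9317$. The use of many two-vertex legs here is borrowed from \cite{KL,KLYM}, whose 26-vertex examples have four branch vertices. In fact a failure occurs for every shape of tree not covered by Theorem~\ref{thm-tree}.

\begin{thm}\label{thm-class}
For a tree $T$, the following conditions are equivalent:
\begin{itemize}
\item[\textup{(i)}] $T$ has at most two branch vertices.
\item[\textup{(ii)}] Every subdivision of $T$ has an ordered log-concave independence polynomial.
\item[\textup{(iii)}] Every subdivision of $T$ has a log-concave independence polynomial.
\end{itemize}
\end{thm}

For example, log-concavity holds for all trees with at most four leaves, and it fails for some tree with five leaves and maximum degree $3$. We do not attempt the analogous classification for graphs with cycles.

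We take two ideas from \cite{LLYZ}, which in turn builds on Stanley \cite{Sta}. One is to deduce log-concavity from the Schur-positivity of $I_G(x)I_G(y)$. The other is to cancel the negative terms by pairing legs of odd length. Our additions are a smaller cone that detects ordered log-concavity, a quantitative form of the pairing, and a bilinear decomposition that handles the interaction of two branch vertices.

The rest of the paper has two parts. Section~\ref{sec-tools} develops the positivity tools. Section~\ref{sec-main} proves Theorems~\ref{thm-tree}, \ref{thm-graph} and~\ref{thm-class}, in that order.

\section{Schur-positivity and ordered log-concavity}\label{sec-tools}

\subsection{Two cones of symmetric polynomials}

Put $s=x+y$ and $q=xy$, so that $\Lambda=\mathbb R[s,q]$ is the ring of symmetric polynomials in $x,y$. For $h\in\mathbb R[x,y]$ write
\[
\bar h(x,y)=h(y,x),\qquad \sym h=h+\bar h,\qquad p_n=\sym{x^n}\quad(\text{so }p_0=2).
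\]
An element of $\Lambda$ is \emph{$e$-positive} if its coefficients as a polynomial in $s,q$ are nonnegative. We write $f\succeq g$ if $f-g$ is $e$-positive.

Let $\cS$ be the cone spanned by the Schur polynomials $(x^{a+1}y^b-x^by^{a+1})/(x-y)$, $a\ge b\ge0$. Let $\partial$ be differentiation with respect to $q$ in $\mathbb R[s,q]$, and define
\[
\cK=\{f\in\cS:\ \partial f\in\cS\}.
\]
Finally, let $Y_G=I_G(x)I_G(y)$.

\begin{lem}\label{lem-cone}
\begin{itemize}
\item[\textup{(i)}] The cones $\cS$ and $\cK$ are closed under products and contain all $e$-positive polynomials. In particular, if $f\succeq g$ and $g$ lies in one of these cones, then so does $f$.
\item[\textup{(ii)}] Let $f=\sum_jf_jx^{N-j}y^j\in\Lambda$. Then $f\in\cS$ if and only if $0\le f_0\le\dots\le f_{\lfloor N/2\rfloor}$, and $f\in\cK$ if and only if $f_0\ge0$ and
\begin{equation}\label{eq-K}
(j+1)f_{j+1}\ge(N-j)f_j\qquad(0\le j\le N/2-1).
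\end{equation}
\item[\textup{(iii)}] If $Y_G\in\cS$, then $I_G(t)$ is log-concave. If $Y_G-I_G(q)\in\cK$, then \eqref{eq-main} holds.
\end{itemize}
\end{lem}

\begin{proof}
The cone $\cS$ is closed under products by the Littlewood--Richardson rule, and then so is $\cK$ by the Leibniz rule. Both contain $1$, $s$ and $q$. This proves (i).

The coefficient in $f$ of the Schur polynomial indexed by $(a,b)$ is the coefficient of $x^{a+1}y^b$ in $(x-y)f$. This gives the criterion for $\cS$. Since $(x-y)\partial f=\partial f/\partial y-\partial f/\partial x$, it also shows that \eqref{eq-K} is equivalent to $\partial f\in\cS$. Together with $f_0\ge0$, the inequalities \eqref{eq-K} imply $f\in\cS$. This proves (ii).

For (iii), apply (ii) to the homogeneous part of degree $N=2k$, with $j=k-1$.
\end{proof}

The first assertion of (iii) is the criterion of \cite{LLYZ}. The closure of $\cK$ under products is a counterpart of Walkup's theorem \cite{Wal} that convolution preserves ordered log-concavity.

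\begin{lem}\label{lem-test}
Let $c,n\ge1$ be integers and let $M>0$.
\begin{itemize}
\item[\textup{(i)}] $Ms^n+p_n\in\cS$ if $M\ge1$.
\item[\textup{(ii)}] $q^c(Ms^n+p_n)\in\cK$ if $n=1$ or $Mc(n-1)\ge c+n$.
\item[\textup{(iii)}] $q^cs(Ms^n+p_n)\in\cK$ if $Mc\ge1$ and either $n\le2$ or $Mc(n+1)(n-2)\ge2(c+n)$.
\end{itemize}
\end{lem}

\begin{proof}
For $n=1$ all three polynomials are $e$-positive, so let $n\ge2$. Part (i) follows from $Mn\ge M+1$.

In (ii) and (iii) we start from an $e$-positive monomial and increase its outermost nonzero coefficients. In (ii), only the case $j=c$ of \eqref{eq-K} needs checking. It reads $(c+1)Mn\ge(c+n)(M+1)$, which is the hypothesis.

In (iii) we must check $j=c$ and, when $n\ge3$, also $j=c+1$. These cases read
\begin{align*}
(c+1)\bigl(M(n+1)+1\bigr)&\ge(c+n+1)(M+1),\\
(c+2)M\tbinom{n+1}2&\ge(c+n)\bigl(M(n+1)+1\bigr).
\end{align*}
They simplify to $Mc\ge1$ and $Mc(n+1)(n-2)\ge2(c+n)$.
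\end{proof}

For integers $n,c\ge1$ and $i\in\{0,1\}$ we set
\begin{equation}\label{eq-Gamma}
m=\frac{(n+1)(c+3)}{2(c+1)},\qquad
\Gamma_i=q^c(ms^{n+i}+p_{n+i}),\qquad
H_i=q^{c+1}s\Bigl(\frac m2s^{n+i}+p_{n+i}\Bigr).
\end{equation}
Note that $m\ge1$.

\begin{cor}\label{cor-test}
The polynomials $\Gamma_0$, $q\Gamma_1$, $s\Gamma_1$, $\Gamma_1+q^cs^{n+1}$, $H_0$ and $H_1$ lie in $\cK$.
\end{cor}

\begin{proof}
We have $mc\ge(n+1)(c+1)/2\ge c+n$. By Lemma~\ref{lem-test}(ii), $\Gamma_0\in\cK$ for all $n$, and $\Gamma_1\in\cK$ for $n\ge2$. For $n=1$, the three claims involving $\Gamma_1$ follow from Lemma~\ref{lem-test} and the relations
\[
m(c+1)=c+3,\qquad mc\ge1,\qquad (m+1)c\ge c+2 .
\]
For $H_i$, put $r=n+i$. Then $\frac m2(c+1)=(n+1)(c+3)/4$, which is at least $1$ and at least $r(c+3)/4$. If $r\ge3$, then $(r+1)(r-2)\ge4$ and $r(c+3)\ge2(c+1+r)$. So Lemma~\ref{lem-test}(iii) applies.
\end{proof}

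\subsection{Paths}

Put $P_{-2}=0$ and $P_{-1}=1$, so that $P_n=P_{n-1}+tP_{n-2}$ for $n\ge0$. Every polynomial in $x,y$ can be written uniquely as $f+yg$ with $f,g\in\Lambda$. We may therefore define $W_n,E_n,O_n,Z_n\in\Lambda$ by
\[
W_n=P_n(x)P_n(y),\qquad U_n=P_{n-1}(x)P_n(y)=E_n+yO_n,\qquad Z_n=O_{n-1}+W_{n-2}.
\]
Here $W_{-2}=E_{-1}=O_{-1}=0$ and $W_{-1}=1$. For $n\ge0$, the recurrence for $P_n$ gives
\[
U_n=W_{n-1}+y\bar U_{n-1},\qquad P_{n-2}(x)P_n(y)=U_{n-1}+yW_{n-2},\qquad W_n=U_n+xP_{n-2}(x)P_n(y).
\]
Hence, for $n\ge0$,
\begin{equation}\label{eq-path}
\begin{gathered}
E_n=W_{n-1}+qO_{n-1},\qquad O_n=E_{n-1},\\
P_{n-2}(x)P_n(y)=O_n+yZ_n,\qquad W_n=E_n+sO_n+qZ_n.
\end{gathered}
\end{equation}
By induction, $W_n,E_n,O_n,Z_n$ are all $e$-positive.

\begin{lem}\label{lem-path}
For $n\ge0$ we have
\[
E_n\succeq W_{n-1}\succeq O_n,\qquad W_n\succeq P_n(q),\qquad (s+q)Z_n\succeq sO_n,\qquad E_n+sO_n\succeq O_n+sZ_n .
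\]
\end{lem}

\begin{proof}
The case $n=0$ is clear, so let $n\ge1$. The first claim is immediate from \eqref{eq-path}. The second follows by induction from $W_n\succeq W_{n-1}+qW_{n-2}$. Since $O_n=W_{n-2}+qO_{n-2}$ and $Z_n\succeq W_{n-2}\succeq sO_{n-2}$, we get the third. For the last, add $E_n\succeq W_{n-1}\succeq O_n+sO_{n-1}$ and $sO_n\succeq sW_{n-2}$.
\end{proof}

\subsection{Bouquets}

A \emph{bouquet} consists of a root $u$ and a finite, possibly empty, family of disjoint \emph{appendages}. Each appendage is one of the following:
\begin{itemize}
\item a \emph{leg}: a path on $n\ge1$ vertices with one end joined to $u$;
\item a \emph{loop}: a path on $n\ge2$ vertices with both ends joined to $u$;
\item a \emph{clique}: a complete graph on $n\ge1$ vertices, all joined to $u$.
\end{itemize}
Let $P$ be the independence polynomial of an appendage, and let $Q$ be the one obtained after deleting the neighbors of $u$. Write $P=Q+tR$, and define $V,X,O,F,E\in\Lambda$ by
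\[
V=Q(x)Q(y),\qquad X=qR(x)R(y),\qquad Q(x)R(y)=O+xF,\qquad E=V+qF .
\]
Then
\begin{equation}\label{eq-app}
Q(x)P(y)=E+yO,\qquad P(x)P(y)=(V+2qF)+(sO+X).
\end{equation}
Explicitly:
\[
\begin{array}{c|ccccc}
&Q&R&O&F&X/q\\\hline
\text{leg}&P_{n-1}&P_{n-2}&O_n&O_{n-1}&W_{n-2}\\
\text{loop}&P_{n-2}&P_{n-2}+P_{n-3}&W_{n-2}+E_{n-2}&O_{n-2}&W_{n-2}+W_{n-3}+2E_{n-2}+sO_{n-2}\\
\text{clique}&1&n&n&0&n^2
\end{array}
\]
In each case $V,X,O,F$ are $e$-positive, and Lemma~\ref{lem-path} gives
\begin{equation}\label{eq-diag}
V\succeq Q(q),\qquad X\succeq qR(q).
\end{equation}
For a leg, $E=E_n$.

\begin{lem}\label{lem-z}
For each appendage there are $e$-positive $z_1,z_2,\dots$, finitely many of them nonzero, such that $q^i$ divides $z_i$ and, with $z_0=sO$,
\[
qO=\sum_{i\ge1}iz_i,\qquad X\succeq\sum_{i\ge1}z_i,\qquad qz_k\succeq s\sum_{i>k}(i-k)z_i\quad(k\ge0).
\]
\end{lem}

\begin{proof}
For a loop or a clique we have $X\succeq qO$, so take $z_1=qO$ and $z_i=0$ for $i\ge2$.

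For a leg, put $a_i=q^iW_{n-2i}$ when $n-2i\ge-1$, and $a_i=0$ otherwise. Let $z_i=a_i-a_{i+1}$ for $i\ge1$. Then $\sum_{i\ge1}z_i=a_1=X$. Iterating $O_j=W_{j-2}+qO_{j-2}$ gives
\[
\sum_{i>k}(i-k)z_i=\sum_{i>k}a_i=q^{k+1}O_{n-2k}\qquad(k\ge0,\ n-2k\ge-1).
\]
The case $k=0$ gives $qO=\sum_iiz_i$ and the last assertion for $k=0$. Now let $k\ge1$. If $n-2k\ge1$, then \eqref{eq-path} yields
\[
z_k=q^k(W_{n-2k}-qW_{n-2k-2})\succeq q^ksO_{n-2k}.
\]
Otherwise $z_k\in\{0,q^k\}$ and all later $z_i$ vanish.
\end{proof}

For a set $J$ of appendages put
\[
O_J=\prod_JO,\qquad \Pi_J=\prod_J(sO+X).
\]
Clearly $\Pi_J\succeq s^{|J|}O_J$. Let $\mu$ be the linear operator on $\Lambda$ that multiplies $q^cs^r$ by $(c+3)/(c+1)$. This factor exceeds $1$ and decreases with $c$. Hence $\mu(f)\succeq f$ and $h\,\mu(f)\succeq\mu(hf)$ whenever $f,h\succeq0$.

The next lemma is our quantitative version of the pairing of odd legs in \cite{LLYZ}.

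\begin{lem}\label{lem-key}
Let $|J|=n+1$.
\begin{itemize}
\item[\textup{(i)}] If $n\ge1$, then $\Pi_J\succeq s^{n+1}O_J+\frac{n+1}2s^n\mu(qO_J)$.
\item[\textup{(ii)}] If $n\ge2$, then $\Pi_J\succeq3qs^nO_J$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\theta(k,l)$ be $1$, $\frac12$ or $0$ according as $k<l$, $k=l$ or $k>l$. For an appendage and $l\ge1$, Lemma~\ref{lem-z} gives
\begin{equation}\label{eq-Theta}
\Theta_l:=\sum_{k\ge0}\theta(k,l)z_k\succeq\frac sq\sum_{i\ge1}g(l,i)z_i,
\end{equation}
where
\[
g(l,i)=\sum_{0\le k<i}\theta(k,l)(i-k)=
\begin{cases}
\binom{i+1}2,& l\ge i,\\[2pt]
li-\frac{l^2}2+\frac i2,& l\le i.
\end{cases}
\]
In particular $g(i,j)+g(j,i)=ij+(i+j)/2$. We use primes to distinguish the data of different appendages.

(i) First let $n=1$. Since $\theta(k,l)+\theta(l,k)=1$,
\[
\Pi_J-s^2OO'\succeq\sum_{(k,l)\ne(0,0)}z_kz'_l
=\sum_{l\ge1}(\Theta_lz_l'+z_l\Theta'_l)
\succeq s\sum_{i,j\ge1}\Bigl(ij+\frac{i+j}2\Bigr)\frac{z_iz'_j}q .
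\]
If $q^cs^r$ occurs in $z_iz_j'/q$, then $c+1\ge i+j$, and so
\[
ij+\frac{i+j}2\ge ij+\frac{2ij}{i+j}\ge ij\,\frac{c+3}{c+1}.
\]
As $qOO'=\sum_{i,j}ij\,z_iz_j'/q$, this proves the case $n=1$.

For general $n$ we have
\[
\Pi_J-s^{n+1}O_J\succeq\frac1n\sum_{K\subseteq J,\ |K|=2}(\Pi_K-s^2O_K)\,s^{n-1}O_{J\setminus K}.
\]
Indeed, in the sum on the right each term of $\Pi_J$ with one factor $X$ occurs $n$ times, and each term with two such factors occurs once. Each of the $\binom{n+1}2$ summands is $\succeq s^n\mu(qO_J)$, and (i) follows.

(ii) Since $sO+X\succeq sO$, it suffices to treat $n=2$. For all $i,j,k\ge0$,
\[
\theta(i,k)\theta(j,k)+\theta(i,j)\theta(k,j)+\theta(j,i)\theta(k,i)\le1 .
\]
Together with \eqref{eq-Theta}, this gives
\[
\Pi_J\succeq\sum_{l\ge1}(\Theta_l\Theta_l'z_l''+\Theta_lz_l'\Theta_l''+z_l\Theta_l'\Theta_l'')
\succeq\frac{s^2}{q^2}\sum_{i,j,k\ge1}w(i,j,k)\,z_iz_j'z_k'',
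\]
where $w(i,j,k)=g(k,i)g(k,j)+g(j,i)g(j,k)+g(i,j)g(i,k)$. It remains to show that $w(i,j,k)\ge3ijk$.

By symmetry assume $i\le j\le k$, and put $\xi=i/j$ and $\eta=i/k$. Then
\[
\frac{w(i,j,k)}{jk}=\frac{i(i+1)}2+\frac{(i+1)(\xi+\eta)}4+\Bigl(i+\frac12-\frac{i\xi}2\Bigr)\Bigl(i+\frac12-\frac{i\eta}2\Bigr).
\]
On $[0,1]^2$, both partial derivatives of the right side are at most $(i+1)/4-i(i+1)/4\le0$. Its minimum is therefore attained at $\xi=\eta=1$, and equals $3(i+1)^2/4\ge3i$.
\end{proof}

For a bouquet put $A=\prod P$ and $C=\prod Q$, with products over all appendages. The \emph{triple} of the bouquet is
\[
(\alpha,\beta,\gamma)=\bigl(A(x)A(y),\ xC(x)A(y),\ qC(x)C(y)\bigr).
\]
Let $\hat E_J$ be the product of the $E$'s of the appendages not in $J$. By \eqref{eq-app},
\begin{equation}\label{eq-expand}
\alpha\succeq\sum_J\hat E_J\Pi_J,\qquad \beta=\sum_J\hat E_JO_J\,xy^{|J|},\qquad \gamma=q\prod V .
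\end{equation}

\section{Log-concavity of independence polynomials}\label{sec-main}

A \emph{double bouquet} is formed from two disjoint bouquets, with roots $u$ and $v$, by adding \emph{links}. These are internally disjoint paths from $u$ to $v$ whose inner vertices are new. An edge $uv$ counts as a link with no inner vertex.

Let $G$ be a connected graph with at least two vertices and at most two branch vertices. Choose distinct vertices $u,v$ that include all branch vertices. Every component of $G-\{u,v\}$ is then a path attached to $\{u,v\}$ at one or both of its ends. So $G$ is a double bouquet, and it has exactly one link if it is a tree. A pineapple graph is also a double bouquet with one link: take $v$ to be the first vertex of a leg.

Suppose that the links have $d_1,\dots,d_r$ inner vertices, and mark the data of the bouquet at $v$ by primes. Sorting independent sets by their intersection with $\{u,v\}$ gives
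\begin{equation}\label{eq-IG}
I_G=AA'\prod_iP_{d_i}+t(CA'+AC')\prod_iP_{d_i-1}+t^2CC'\prod_iP_{d_i-2}.
\end{equation}
Put
\begin{gather*}
\bW=\prod_iW_{d_i},\qquad \bV=\prod_iW_{d_i-1},\qquad \bV^-=\prod_iW_{d_i-2},\\
\bU=\prod_iU_{d_i},\qquad \bU^-=\prod_iU_{d_i-1},\qquad \bD=\prod_i(O_{d_i}+yZ_{d_i}).
\end{gather*}
Multiplying out $I_G(x)I_G(y)$ and using \eqref{eq-path}, we obtain
\begin{equation}\label{eq-Y}
\begin{split}
Y_G={}&\alpha\alpha'\bW+\alpha'\sym{\beta\bU}+\alpha\sym{\beta'\bU}+\bV\sym{\beta\bar\beta'}+\sym{\beta\beta'\bD}\\
&+\gamma\bigl(\alpha'\bV+\sym{\beta'\bU^-}\bigr)+\gamma'\bigl(\alpha\bV+\sym{\beta\bU^-}\bigr)+\gamma\gamma'\bV^- .
\end{split}
\end{equation}

\subsection{Ordered log-concavity of trees with two branch vertices}

Theorem~\ref{thm-tree} is trivial for a single vertex. In all other cases it follows from Lemma~\ref{lem-cone}(iii) and the next result.

\begin{thm}\label{thm-one}
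If $G$ is a double bouquet with exactly one link, then $Y_G-I_G(q)\in\cK$.
\end{thm}

For a single link with $d$ inner vertices, denote the right side of \eqref{eq-Y} by $\Phi_d(\sigma,\sigma')$, where $\sigma=(\alpha,\beta,\gamma)$ and $\sigma'=(\alpha',\beta',\gamma')$. This is a symmetric $\Lambda$-bilinear form on $\Lambda\times\mathbb R[x,y]\times\Lambda$. Our plan is to write the triple of each bouquet as an $e$-positive combination of simple generators, and to check that $\Phi_d$ sends every pair of generators into $\cK$. We then locate $I_G(q)$ inside the resulting sum.

\begin{proof}[Proof of Theorem~\ref{thm-one}]
The \emph{generators} are
\[
\sigma_0=(1,0,0),\qquad\sigma_1=(1,x,q),\qquad\sigma_2=(2q,qx,0),\qquad\sigma_3=(s,q,0),
\]
together with
\[
\tau_{n,c}=\bigl(q^{c-1}s^n(s+mq),\ q^cy^n,\ 0\bigr)\qquad(n,c\ge1),
\]
where $m$ is as in \eqref{eq-Gamma}.

\medskip\noindent\textbf{Step 1: decomposing the triple of a bouquet}

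We claim that the triple of any bouquet is a finite sum
\begin{equation}\label{eq-dec}
\sigma=\sum_{i=0}^3f_i\sigma_i+\sum_{n,c\ge1}f_{n,c}\tau_{n,c}
\end{equation}
with $e$-positive coefficients, and that
\begin{equation}\label{eq-f01}
f_0\succeq A(q)-C(q),\qquad f_1\succeq C(q).
\end{equation}
Define the coefficients other than $f_0$ by
\[
f_1=\prod V,\qquad f_1+qf_2=\prod(V+qF),\qquad f_3=\sum_{|J|=1}\hat E_JO_J,\qquad
\sum_{c\ge1}f_{n,c}q^{c-1}=\sum_{|J|=n+1}\hat E_JO_J,
\]
where each $f_{n,c}$ is a polynomial in $s$ alone. They are all $e$-positive. By \eqref{eq-expand}, the second and third components of \eqref{eq-dec} are correct. Define $f_0$ so that the first component is correct as well.

By \eqref{eq-app},
\[
\alpha\succeq\prod(V+2qF)+\sum_{J\ne\emptyset}\hat E_J\Pi_J .
\]
Here $\prod(V+2qF)\succeq f_1+2qf_2$, and the terms with $|J|=1$ sum to something $\succeq sf_3$. For $|J|=n+1\ge2$, Lemma~\ref{lem-key}(i) gives
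\[
\sum_{|J|=n+1}\hat E_J\Pi_J
\succeq\sum_{|J|=n+1}\Bigl(s^{n+1}\hat E_JO_J+\frac{n+1}2s^n\mu(q\hat E_JO_J)\Bigr)
=\sum_cf_{n,c}\,q^{c-1}s^n(s+mq).
\]
Hence $f_0\succeq0$.

The first components of $\sigma_3$ and $\tau_{n,c}$ are divisible by $s$. Using \eqref{eq-diag}, we therefore get
\[
f_0\succeq f_0|_{s=0}=(\alpha-f_1-2qf_2)|_{s=0}\succeq\Bigl(\prod(V+X)-\prod V\Bigr)\Big|_{s=0}\succeq A(q)-C(q).
\]
The bound on $f_1$ is also a consequence of \eqref{eq-diag}.

\medskip\noindent\textbf{Step 2: showing that $\Phi_d$ sends pairs of generators into $\cK$}

For any $\sigma=(\alpha,\beta,\gamma)$ we have $\Phi_d(\sigma,\sigma_0)=\alpha W_d+\sym{\beta U_d}+\gamma W_{d-1}$. Expanding $P_{d+1}$ and $P_d$ by their recurrence shows that
\begin{equation}\label{eq-shift}
\Phi_d(\sigma,\sigma_1)=\Phi_{d+1}(\sigma,\sigma_0).
\end{equation}
So it suffices to treat, for all $d\ge0$, the pairs that do not involve $\sigma_1$. In this step we write $W,E,O,Z$ for $W_d,E_d,O_d,Z_d$, and $W^-$ for $W_{d-1}$. Recall that $W=E+sO+qZ$ and $E\succeq W^-\succeq O$.

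\smallskip
(1) \emph{Both generators are among $\sigma_0,\sigma_2,\sigma_3$.} Then every term of \eqref{eq-Y} is $e$-positive, with one exception. For the pair $(\sigma_2,\sigma_2)$ we have
\[
\sym{\beta\beta'\bD}=q^2\bigl((s^2-2q)O+qsZ\bigr).
\]
Its negative part is absorbed by $\alpha'\sym{\beta\bU}=2q^2(sE+2qO)$.

\smallskip
In the remaining cases let $\tau=\tau_{n,c}=(\alpha,q^cy^n,0)$. We shall use $\alpha\succeq mq^cs^n$ and $\sym{q^cy^nU_d}=q^c(p_nE+p_{n+1}O)$. In (2)--(4), the final lower bound lies in $\cK$ by Corollary~\ref{cor-test}.

\smallskip
(2) \emph{The pair $(\tau,\sigma_0)$.} Since $m\ge1$, Lemma~\ref{lem-path} gives $q\alpha Z\succeq q^cs^n(s+q)Z\succeq q^cs^{n+1}O$. Therefore
\[
\Phi_d(\tau,\sigma_0)=\alpha W+q^c(p_nE+p_{n+1}O)\succeq E\Gamma_0+O(\Gamma_1+q^cs^{n+1}).
\]

(3) \emph{The pair $(\tau,\sigma_2)$.} Using $sp_n=p_{n+1}+qp_{n-1}$, we get
\begin{align*}
\Phi_d(\tau,\sigma_2)={}&2q\alpha W+2q^{c+1}(p_nE+p_{n+1}O)+q\alpha(sE+2qO)\\
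&+q^{c+1}p_{n+1}W^-+q^{c+2}(p_{n-1}O+p_nZ)\\
\succeq{}&2qE\Gamma_0+O(q\Gamma_1+qs\Gamma_0)+W^-q\Gamma_1+q^2Z\Gamma_0 .
\end{align*}
Here $qs\alpha E$ has been combined with $q^{c+1}p_{n+1}W^-$.

\smallskip
(4) \emph{The pair $(\tau,\sigma_3)$.} We have
\begin{align*}
\Phi_d(\tau,\sigma_3)={}&s\alpha W+sq^c(p_nE+p_{n+1}O)+q\alpha(2E+sO)\\
&+q^{c+1}p_nW^-+q^{c+1}(p_nO+p_{n+1}Z)\\
\succeq{}&sE\Gamma_0+Os\Gamma_1+Zq\Gamma_1+q(W^-+O)\Gamma_0 .
\end{align*}
Here $2q\alpha E$ has been combined with $q^{c+1}p_n(W^-+O)$.

\smallskip
(5) \emph{The pair $(\tau,\tau')$ with $\tau'=\tau_{n',c'}$.} Mark the data of $\tau'$ by primes, and put $b=c+c'$ and $N=n+n'$. Then
\begin{equation}\label{eq-big}
\Phi_d(\tau,\tau')=EL_0+OL_1+q^bW^-\sym{x^{n'}y^n}+q^bOp_N+Z(q\alpha\alpha'+q^bp_{N+1}),
\end{equation}
where $L_i=s^i\alpha\alpha'+\alpha'q^cp_{n+i}+\alpha q^{c'}p_{n'+i}$. Note that
\[
\alpha\alpha'\succeq(m+m')q^{b-1}s^{N+1}+mm'q^bs^N .
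\]
Since $(m+m')bN\ge2bN\ge b+N+1$, the last term of \eqref{eq-big} lies in $\cK$ by Lemma~\ref{lem-test}(ii). Moreover,
\[
L_i\succeq q^{c'-1}s^{n'+1}\Gamma_i+q^{c-1}s^{n+1}\Gamma_i'+M_i,
\]
where
\begin{align*}
M_i&=q^b\bigl(mm's^{N+i}+m's^{n'}p_{n+i}+ms^np_{n'+i}\bigr)\\
&=m'q^{c'-1}s^{n'-1}H_i+mq^{c-1}s^{n-1}H_i'.
\end{align*}
By Corollary~\ref{cor-test}, $M_0$, $M_1$, $L_1$ and $L_0-M_0$ all lie in $\cK$.

Since $\Gamma_0\Gamma_0'=M_0+q^b\sym{x^{n'}y^n}+q^bp_N$, what remains of \eqref{eq-big} is
\[
EM_0+q^bW^-\sym{x^{n'}y^n}+q^bOp_N=(E-W^-)M_0+(W^--O)(\Gamma_0\Gamma_0'-q^bp_N)+O\Gamma_0\Gamma_0'.
\]
We have $\Gamma_0\Gamma_0'\in\cK$. Subtracting $q^bp_N$ only lowers its two outermost nonzero coefficients, from $(m+1)(m'+1)$ to a number that is still positive, and this preserves \eqref{eq-K}. Hence $\Phi_d(\tau,\tau')\in\cK$.

\medskip\noindent\textbf{Step 3: subtracting $I_G(q)$}

Insert \eqref{eq-dec} for both bouquets into $Y_G=\Phi_d(\sigma,\sigma')$. By \eqref{eq-shift}, the pairs formed from $\sigma_0$ and $\sigma_1$ contribute
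\[
\Delta=f_0f_0'W_d+(f_0f_1'+f_1f_0')W_{d+1}+f_1f_1'W_{d+2}.
\]
By Step 2, $Y_G-\Delta\in\cK$. By \eqref{eq-f01} and Lemma~\ref{lem-path}, $\Delta$ is $\succeq$ the value at $t=q$ of
\[
(A-C)(A'-C')P_d+\bigl((A-C)C'+C(A'-C')\bigr)P_{d+1}+CC'P_{d+2}.
\]
This polynomial equals $I_G(t)$ by \eqref{eq-IG}, because $P_{d+1}-P_d=tP_{d-1}$ and $P_{d+2}-2P_{d+1}+P_d=t^2P_{d-2}$. Thus $\Delta\succeq I_G(q)$, which completes the proof.
\end{proof}

\subsection{Log-concavity of graphs with two branch vertices}

We now allow any number of links. Since $Y_G$ is multiplicative over components and $Y_{K_1}=1+s+q$, Theorem~\ref{thm-graph} follows from Lemma~\ref{lem-cone} and the next result.

\begin{thm}\label{thm-many}
If $G$ is a double bouquet, then $Y_G\in\cS$.
\end{thm}

\begin{proof}
For every set $J$ of appendages,
\begin{equation}\label{eq-third}
\tfrac13\Pi_J+O_J\sym{xy^{|J|}}\in\cS .
\end{equation}
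Indeed, $\sym{xy^{|J|}}$ is $e$-positive when $|J|\le2$. When $|J|=n+1\ge3$, Lemma~\ref{lem-key}(ii) shows that the left side is $\succeq qO_J(s^n+p_n)$, and Lemma~\ref{lem-test}(i) applies. By \eqref{eq-expand}, every bouquet therefore satisfies
\begin{equation}\label{eq-third2}
\tfrac13\alpha+\sym\beta\in\cS .
\end{equation}

Consider the second line of \eqref{eq-Y}. If some $d_i=0$, then $\bU^-=0$ and this line is $e$-positive. Otherwise, apply \eqref{eq-third2} to the bouquet at $u$ enlarged by legs with $d_i-1$ vertices, omitting the empty ones. This gives $\alpha\bV+\sym{\beta\bU^-}\in\cS$, and the same holds at $v$. So the second line lies in $\cS$.

Put $\bE=\prod_iE_{d_i}$ and $\bO=\prod_iO_{d_i}$. The first line of \eqref{eq-Y} equals $\alpha'S_1+\alpha S_1'+S_2+S_3$, where
\begin{align*}
S_1&=\tfrac13\alpha(\bW-\bE)+\sym{\beta(\bU-\bE)},\\
S_2&=\tfrac13\alpha\alpha'(\bW-\bE)+\sym{\beta\beta'(\bD-\bO)},\\
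S_3&=\bE L+\bV\sym{\beta\bar\beta'}+\bO\sym{\beta\beta'},\qquad L=\alpha\alpha'+\alpha'\sym\beta+\alpha\sym{\beta'},
\end{align*}
and $S_1'$ is the analogue of $S_1$ at $v$. We show that each of these lies in $\cS$.

\smallskip
(1) Regard the interior of each link with $d_i\ge1$ as an additional leg at $u$. Expanding as in \eqref{eq-expand}, we find
\[
S_1\succeq\sum_J\hat E_J\bigl(\tfrac13\Pi_J+O_J\sym{xy^{|J|}}\bigr),
\]
where $J$ runs over the sets that contain at least one of the additional legs. So $S_1\in\cS$ by \eqref{eq-third}, and likewise $S_1'\in\cS$.

\smallskip
(2) Write $\bD=\sum_lD_ly^l$, where $D_l$ is the sum of the products having $l$ factors $Z_{d_i}$. Then $D_l\succeq0$ and $D_0=\bO$. By the last inequality of Lemma~\ref{lem-path},
\begin{align*}
\bW-\bE&\succeq\prod_i(E_{d_i}+sO_{d_i}+qZ_{d_i})-\prod_i(E_{d_i}+sO_{d_i})\\
&\succeq\prod_i(O_{d_i}+sZ_{d_i}+qZ_{d_i})-\prod_i(O_{d_i}+sZ_{d_i})=\sum_{l\ge1}D_l\bigl((s+q)^l-s^l\bigr).
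\end{align*}
Let $J$ run over all sets of appendages of the two bouquets together. Then $\alpha\alpha'\succeq\sum_J\hat E_J\Pi_J$ and $\beta\beta'=\sum_J\hat E_JO_Jx^2y^{|J|}$. It thus suffices to show, for $k=|J|$ and $l\ge1$, that
\[
\tfrac13\Pi_J\bigl((s+q)^l-s^l\bigr)+O_J\sym{x^2y^{k+l}}\in\cS .
\]
If $k+l\le3$, this polynomial is $e$-positive. If $k+l\ge4$, then $\sym{x^2y^{k+l}}=q^2p_{k+l-2}$, so by Lemma~\ref{lem-test}(i) we only need
\[
\Pi_J\bigl((s+q)^l-s^l\bigr)\succeq3q^2s^{k+l-2}O_J .
\]
For $k\ge3$ this follows from Lemma~\ref{lem-key}(ii). For $k=2$ we have $l\ge2$, and it follows from $\Pi_J\succeq(s^2+qs)O_J$ and $l+\binom l2\ge3$. For $k\le1$ we have $l\ge3$, and it follows from $\Pi_J\succeq s^kO_J$ and $\binom l2\ge3$.

\smallskip
(3) By Lemma~\ref{lem-path}, $\bE\succeq\bV\succeq\bO$. Moreover,
\[
S_3=(\bE-\bV)L+(\bV-\bO)\bigl(L+\sym{\beta\bar\beta'}\bigr)+\bO\bigl(\alpha+\sym\beta\bigr)\bigl(\alpha'+\sym{\beta'}\bigr).
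\]
By \eqref{eq-third2}, the last term lies in $\cS$, and so does
\[
L=\alpha'\bigl(\tfrac12\alpha+\sym\beta\bigr)+\alpha\bigl(\tfrac12\alpha'+\sym{\beta'}\bigr).
\]
Finally, $L+\sym{\beta\bar\beta'}=\Phi_0\bigl((\alpha,\beta,0),(\alpha',\beta',0)\bigr)$. These two triples have the decomposition \eqref{eq-dec} with $\sigma_1$ replaced by $\rho=(1,x,0)$. By Step 2 above, only the pairs involving $\rho$ need attention. Pairing $\rho$ with $\rho$, $\sigma_0$, $\sigma_2$ or $\sigma_3$ under $\Phi_0$ gives an $e$-positive polynomial. For $\tau_{n,c}$ we have
\[
\Phi_0(\tau_{n,c},\rho)=(1+s)q^{c-1}s^n(s+mq)+q^c(p_n+p_{n+1})\succeq\Gamma_0+\Gamma_1,
\]
which lies in $\cS$ by Lemma~\ref{lem-test}(i). Hence $S_3\in\cS$.
\end{proof}

\subsection{Subdivisions of trees with at least three branch vertices}

For a tree $T$, let $T^*$ be obtained by subdividing every edge once. Subtrees are understood to be nonempty.

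\begin{lem}\label{lem-star}
Let $T$ be a tree with $n$ vertices and root $r$. Suppose that $T$ has $a$ subtrees, of which $b$ contain $r$. Then
\[
I_{T^*}(t)=t^n+at^{n-1}+\cdots,\qquad I_{T^*-r}(t)=bt^{n-1}+\cdots,
\]
where the omitted terms have lower degree.
\end{lem}

\begin{proof}
Given an independent set of $T^*$, take the vertices of $T$ outside the set and the edges of $T$ whose subdividing vertices are inside it. This is a bijection onto the subforests of $T$, the empty one included. A subforest with $j$ components corresponds to an independent set of size $n-j$. That set avoids $r$ exactly when the subforest contains $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-class}]
Subdividing does not change the number of branch vertices, so (i) implies (ii) by Theorem~\ref{thm-tree}. Clearly (ii) implies (iii). Now suppose that $T$ has at least three branch vertices. We construct a subdivision that violates (iii).

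Let $T_0$ be the smallest subtree containing all branch vertices of $T$. Its leaves are branch vertices, and each of them carries at least two pendant paths in $T$. Some branch vertex $w$ is not a leaf of $T_0$: either $T_0$ is a path and a third branch vertex lies in its interior, or $T_0$ has a vertex of degree at least $3$.

Let $T_1,\dots,T_k$ be the components of $T-w$, where $k\ge3$, each rooted at its neighbor of $w$. Number them so that $T_1$ and $T_2$ contain leaves $u_1$ and $u_2$ of $T_0$, respectively. Given a large integer $\ell$, we form rooted trees $B_1,\dots,B_k$ as follows.
\begin{itemize}
\item For $i=1,2$, choose two pendant paths at $u_i$ and subdivide the last edge of each $\ell$ times. Call the result $\tilde T_i$, and put $B_i=\tilde T_i^*$, with the same root.
\item Let $\tilde T_3$ be obtained by attaching a path with $\ell$ new vertices to the root of $T_3$, and root it at the far end of that path. Put $B_3=\tilde T_3^*$, with the same root.
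\item For $i\ge4$, let $B_i$ be obtained from $T_i^*$ by attaching one new leaf to its root. This leaf is the root of $B_i$.
\end{itemize}
Joining $w$ to the roots $r_i$ of the $B_i$ produces a subdivision $G$ of $T$, and
\begin{equation}\label{eq-sub}
I_G(t)=\prod_{i=1}^kI_{B_i}(t)+t\prod_{i=1}^kI_{B_i-r_i}(t).
\end{equation}

For $i\le3$, let $a_i$ and $b_i$ be the numbers in Lemma~\ref{lem-star} for $\tilde T_i$. A subtree of $\tilde T_i$ is determined by the original vertices that it contains and by the positions of at most two ends along the inserted paths. Hence $a_i\le\kappa\ell^2$, where $\kappa$ depends only on $T$. Letting these ends vary also shows that
\[
b_1\ge\ell^2,\qquad b_2\ge\ell^2,\qquad b_3\ge\ell .
\]
For $i\ge4$, Lemma~\ref{lem-star} shows that $I_{B_i}$ and $I_{B_i-r_i}$ both have degree $|V(T_i)|$. Neither depends on $\ell$.

Let $\nu$ be the degree of the first term in \eqref{eq-sub}. The second term then has degree $\nu-2$, and its leading coefficient is at least $b_1b_2b_3$. Consequently
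\[
i_\nu\ge1,\qquad i_{\nu-1}\le\kappa'\ell^2,\qquad i_{\nu-2}\ge\ell^5,
\]
where $\kappa'$ depends only on $T$. For $\ell>\kappa'^2$ we obtain $i_{\nu-1}^2<i_{\nu-2}\,i_\nu$, so $I_G(t)$ is not log-concave.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMSE} Y. Alavi, P. J. Malde, A. J. Schwenk and P. Erd\H{o}s, The vertex independence sequence of a graph is not constrained, \emph{Congr. Numer.} 58 (1987), 15--23.

\bibitem{BG} A. Basit and D. Galvin, On the independent set sequence of a tree, \emph{Electron. J. Combin.} 28(3) (2021), P3.23.

\bibitem{BGG} C. Bautista-Ramos, C. Guill\'en-Galv\'an and P. G\'omez-Salgado, Linear recurrences for non-log-concave independence polynomials of trees, arXiv:2603.14204.

\bibitem{BH} A. Bendjeddou and L. Hardiman, Lorentzian polynomials and the independence sequences of graphs, arXiv:2405.00511.

\bibitem{CS} M. Chudnovsky and P. Seymour, The roots of the independence polynomial of a clawfree graph, \emph{J. Combin. Theory Ser. B} 97 (2007), 350--357.

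\bibitem{FLNYZ} E. X. Fang, J. Lu, E. Nevo, Y. Yao and H. Zheng, Unimodality of independence polynomials for sufficiently large forests, arXiv:2609.20961.

\bibitem{Gal} D. Galvin, Trees with non log-concave independent set sequences, arXiv:2502.10654.

\bibitem{GH} I. Gutman and F. Harary, Generalizations of the matching polynomial, \emph{Utilitas Math.} 24 (1983), 97--106.

\bibitem{Ham} Y. O. Hamidoune, On the numbers of independent $k$-sets in a claw free graph, \emph{J. Combin. Theory Ser. B} 50 (1990), 241--244.

\bibitem{KL} O. Kadrawi and V. E. Levit, The independence polynomial of trees is not always log-concave starting from order 26, arXiv:2305.01784.

\bibitem{KLYM} O. Kadrawi, V. E. Levit, R. Yosef and M. Mizrachi, On computing of independence polynomials of trees, IntechOpen, 2023.

\bibitem{Lev} V. E. Levit, Strict log-concavity of well-covered forests, arXiv:2610.41102.

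\bibitem{LLYZ} E. Y. H. Li, G. M. X. Li, A. L. B. Yang and Z.-X. Zhang, A symmetric function approach to log-concavity of independence polynomials, arXiv:2501.04245.

\bibitem{LVZ} W. Li, K. Vallier and T. Zhang, Unimodality of forest independence polynomials, arXiv:2610.07943.

\bibitem{LT} L. L. Liu and H. Tang, Lorentzian polynomials and log-concavity of the independence polynomials of graphs, arXiv:2609.37553.

\bibitem{Sta} R. P. Stanley, Graph colorings and related symmetric functions: ideas and applications, \emph{Discrete Math.} 193 (1998), 267--286.

\bibitem{Wal} D. W. Walkup, P\'olya sequences, binomial convolution and the union of random sets, \emph{J. Appl. Probab.} 13 (1976), 76--85.

\end{thebibliography}

\end{document}
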